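\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sch}{\mathcal S}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Sharp Ul'yanov inequalities]{A direct approach to sharp Ul'yanov inequalities in Lorentz-type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the sharp Ul'yanov inequality between Lorentz--Karamata spaces, due to Gogatishvili, Opic, Tikhonov, and Trebels. It consists of one integral representation and Minkowski's inequality, and needs no multiplier theorems, fractional integration theorems, or interpolation spaces. The same estimate yields their inequality for $K$-functionals on weighted Lorentz spaces.
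\end{abstract}
\maketitle

\section{Introduction}

An Ul'yanov inequality bounds a modulus of smoothness in one metric by an integral of a modulus of smoothness in another. Gogatishvili, Opic, Tikhonov, and Trebels \cite{gott} derive such inequalities from embeddings and Holmstedt formulas. Their paper leads up to the sharp Ul'yanov inequality between Lorentz--Karamata spaces \cite[Theorem~6.7]{gott}, which we take as its main theorem.

We prove that theorem directly from the definitions in Sections~2--4. The last two sections treat the other principal results of \cite{gott} and are not needed for the main theorem. Section~5 deduces the inequality for weighted Lorentz spaces from the same estimate, and Section~6 shortens the proof of the Holmstedt formulas.

\subsection{Some earlier results}
For $\kappa>0$ and a function space $X$ on $\R^n$, put
\[
\Delta_h^\kappa f(x)=\sum_{\nu=0}^\infty(-1)^\nu\binom{\kappa}{\nu}f(x+\nu h),
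\qquad
\omega_\kappa(f,\delta)_X=\sup_{|h|\le\delta}\|\Delta_h^\kappa f\|_X .
\]
Ul'yanov's inequality of 1968 \cite{ul} has moduli of the same order on both sides. In 2010 Simonov and Tikhonov \cite{st} and Trebels \cite{tr} found its sharp form: if $1<p<p^*<\infty$ and $\sigma=n/p-n/p^*$, then
\[
\omega_\kappa(f,\delta)_{L_{p^*}}\lesssim
\Big(\int_0^\delta\big[t^{-\sigma}\omega_{\kappa+\sigma}(f,t)_{L_p}\big]^{p^*}\frac{dt}t\Big)^{1/p^*}.
\]
This was extended to Lorentz--Zygmund spaces in \cite{gott14} and to Lorentz--Karamata spaces in \cite{gott}. Both papers pass from moduli to $K$-functionals and then apply embeddings of Besov and potential spaces. For Lebesgue spaces, Kolomoitsev and Tikhonov \cite{kt} use realizations of $K$-functionals together with Hardy--Littlewood--Nikol'skii inequalities, and Dom\'inguez and Tikhonov \cite{dt} treat endpoint cases by limiting interpolation.

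\subsection{The inequality in Lorentz--Karamata spaces}
A positive function $g$ on $(0,\infty)$ is \emph{almost increasing} if $g(u)\le Cg(v)$ whenever $u\le v$, and \emph{almost decreasing} if $1/g$ is almost increasing. A positive measurable function $B$ is \emph{slowly varying}, written $B\in SV$, if $t^\varepsilon B(t)$ is almost increasing and $t^{-\varepsilon}B(t)$ is almost decreasing for every $\varepsilon>0$. With $f^*$ denoting the non-increasing rearrangement, the space $L_{p,r;B}$ on $\R^n$ is given by the quasinorm
\[
\|f\|_{p,r;B}=\Big(\int_0^\infty\big[t^{1/p}B(t)f^*(t)\big]^r\frac{dt}t\Big)^{1/r}.
\]
Here and below an infinite exponent means an essential supremum.

\begin{theorem}[{\cite[Theorem~6.7]{gott}}]\label{main}
Let $\kappa>0$, $1<p<\infty$, $0<\sigma<n/p$, $1/p^*=1/p-\sigma/n$, and $1\le r\le s\le\infty$. Let $B,b\in SV$ with $b$ non-decreasing, and put $b_n(t)=1/b(t^{-1/n})$. Then
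\begin{equation}\label{ulyanov}
\omega_\kappa(f,\delta)_{L_{p^*,s;B}}\lesssim
\Big(\int_0^\delta\big[t^{-\sigma}b(1/t)\,\omega_{\kappa+\sigma}(f,t)_{L_{p,r;b_nB}}\big]^s\frac{dt}t\Big)^{1/s}
\end{equation}
for all $\delta>0$ and $f\in L_{p,r;b_nB}$. If the right-hand side is finite, then $f\in L_{p^*,s;B}$.
\end{theorem}

In \cite{gott} this is stated for $\delta\to0+$ and under the further conditions $b(0+)>0$, $b(\infty)=\infty$, which we do not need. Our proof also shows that differences along the coordinate axes suffice on the right-hand side.

The proof in \cite{gott}, the only one we know of, first regularizes $b$ and $1/b$. It then establishes a fractional integration theorem, two inequalities based on a radial multiplier theorem, a Nikol'skii inequality, and, by interpolation, a Besov embedding \cite[Lemmas~6.2--6.6]{gott}. These are combined by means of a Holmstedt formula and the equivalence of fractional moduli with $K$-functionals.

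None of these results is used here. We split $f$ into pieces of scale $t>0$. The piece of scale $t$ can be expressed through differences of $f$ of order $\kappa+\sigma$ with \emph{any} step $\tau\le t$, at the cost of a factor $(t/\tau)^{\kappa+\sigma}$. If $\tau\approx\min(t,\delta)$ and $|h|\le\delta$, then applying $\Delta_h^\kappa$ gives back the factor $(\tau/t)^\kappa$. What remains is the Hardy-type bound \eqref{pointwise}, which covers all scales at once.

The ingredients are classical. The decomposition is a form of Calder\'on's reproducing formula \cite{ca}, and representations through coordinate differences are a basic tool in \cite{bin}. Division by the symbol of a difference on a bounded spectrum is the idea behind the Nikol'skii--Stechkin--Boas inequality (see \cite[Section~3]{kt}). The use of rearrangement estimates for embeddings goes back to Ul'yanov; see Kolyada's survey \cite{ko} and \cite[Chapter~5, Theorem~4.19]{bs}. Lemma~\ref{conv} is an elementary relative of O'Neil's inequality \cite{on}. Our contribution is the way these are combined in Theorem~\ref{general}.

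\section{Notation and preliminaries}

The constants in $\lesssim$ and $\approx$ may depend on the dimension, the exponents, and the weights, but not on $f$ or on the variables $h,t,u,\delta$, etc. We write $L_s^*(I)=L_s(I,dt/t)$ and omit $I$ if $I=(0,\infty)$. The Schwartz space is denoted by $\Sch$. For a function $G$ on $\R^n$,
\[
G_t(x)=t^{-n}G(x/t),\quad \|G\|_\cap=\|G\|_1+\|G\|_\infty,\quad
\widehat G(\xi)=\int G(x)e^{-ix\cdot\xi}\,dx .
\]

Since $|\binom\kappa\nu|\lesssim\nu^{-1-\kappa}$ for $\nu\ge1$, the operator $\Delta_h^\kappa$ is convolution with a finite measure. Its symbol is $(1-e^{ih\cdot\xi})^\kappa$, where powers are always taken in the principal branch. In particular, $\Delta_h^\alpha\Delta_h^\kappa=\Delta_h^{\alpha+\kappa}$.

Let $f^{**}(a)=a^{-1}\int_0^af^*$. It is convenient to use a length as the variable, so we put $[f]_u=f^{**}(u^n)$. For $f\in L_1+L_\infty$ we have the standard formulas \cite[Chapter~2, Proposition~3.3 and Theorem~6.2]{bs}
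\begin{equation}\label{twostar}
[f]_u=u^{-n}\sup_{|E|=u^n}\int_E|f|
=\inf_{f=f_0+f_1}\big(u^{-n}\|f_0\|_1+\|f_1\|_\infty\big).
\end{equation}
By the first one, $[\,\cdot\,]_u$ is a translation invariant norm which obeys Minkowski's integral inequality.

For $1\le s\le\infty$ and a positive measurable function $\varphi$, let $\Gamma_{s,\varphi}$ be the space with the norm $\big\|\varphi(u)[f]_u\big\|_{L_s^*}$. If $\varphi$ is almost increasing, then
\begin{equation}\label{weak}
\varphi(v)[f]_v\lesssim\|f\|_{\Gamma_{s,\varphi}}\qquad\text{for all }v>0,
\end{equation}
because $\varphi(v)\lesssim\varphi(u)$ and $[f]_v\le2^n[f]_u$ for $v<u<2v$.

\begin{lemma}\label{conv}
If $G\in L_1\cap L_\infty$, $g\in L_1+L_\infty$, and $t,u>0$, then
\[
[G_t*g]_u\le\|G\|_\cap\,[g]_{\max(u,t)}.
\]
\end{lemma}

\begin{proof}
Let $g=g_0+g_1$. Then $[G_t*g_1]_u\le\|G\|_1\|g_1\|_\infty$ and
\[
[G_t*g_0]_u\le\min\big(u^{-n}\|G_t*g_0\|_1,\|G_t*g_0\|_\infty\big)
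\le\|G\|_\cap\min(u^{-n},t^{-n})\|g_0\|_1 .
\]
Add these bounds and take the infimum in \eqref{twostar}.
\end{proof}

\begin{lemma}\label{diff}
Let $\kappa>0$, $|h|\le\delta$, and $T=\Delta_h^\kappa$. Then, uniformly for $G$ in any bounded subset of $\Sch$,
\begin{equation}\label{T}
[T(G_t*g)]_u\lesssim\min(1,\delta/t)^\kappa\,[g]_{\max(u,t)},
\qquad t,u>0,\quad g\in L_1+L_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Write $\kappa=M\theta$ with $M\in\N$ and $0<\theta<1$, and let $\|G\|_{(l)}=\sum_{|\beta|\le l}\|D^\beta G\|_\cap$. The coefficients of $\Delta_h^\theta$ add up to zero, so for any smooth $G$ with $\|G\|_{(l+1)}<\infty$,
\begin{align*}
\|\Delta_h^\theta G\|_{(l)}
&\lesssim\sum_{\nu\ge1}\nu^{-1-\theta}\|G(\cdot+\nu h)-G\|_{(l)}\\
&\lesssim\sum_{\nu\ge1}\nu^{-1-\theta}\min(1,\nu|h|)\,\|G\|_{(l+1)}
\lesssim\min(1,|h|)^\theta\|G\|_{(l+1)} .
\end{align*}
Applying this $M$ times gives $\|\Delta_h^\kappa G\|_\cap\lesssim\min(1,|h|)^\kappa\|G\|_{(M)}$ for every $h\in\R^n$. Since $T(G_t*g)=(\Delta_{h/t}^\kappa G)_t*g$, Lemma~\ref{conv} yields \eqref{T}.
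\end{proof}

\section{A general Ul'yanov-type inequality}

\subsection{An integral representation}
Fix $\chi\in C^\infty(\R)$ with $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $[-2,2]$. Define $\Phi\in\Sch$ by $\widehat\Phi(\xi)=\chi(\xi_1)\cdots\chi(\xi_n)$, and let $e_1,\dots,e_n$ be the coordinate vectors.

\begin{lemma}\label{repr}
Let $\alpha>0$. There is a bounded family $\{G^{j,a}:1\le j\le n,\ 0<a\le1\}$ in $\Sch$ such that, for $g\in L_1+L_\infty$ and $0<\tau\le t$,
\begin{equation}\label{rep}
-t\frac{\partial}{\partial t}(\Phi_t*g)
=\Big(\frac t\tau\Big)^{\alpha}\sum_{j=1}^nG^{j,\tau/t}_t*\Delta_{\tau e_j}^\alpha g .
\end{equation}
\end{lemma}

\begin{proof}
The function $q(a,y)=(1-e^{iay})/a$, with $q(0,y)=-iy$, is smooth. On the compact set $0\le a\le1$, $1\le|y|\le2$ its imaginary part does not vanish, since $|ay|<\pi$. Hence $q^{-\alpha}$ is smooth near this set. As $\partial_j\widehat\Phi$ has compact support contained in $\{1\le|\xi_j|\le2\}$, the formula
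\[
\widehat{G^{j,a}}(\xi)=-\xi_j\,\partial_j\widehat\Phi(\xi)\,q(a,\xi_j)^{-\alpha}
\]
defines a bounded family in $\Sch$. For $a=\tau/t$,
\[
a^{-\alpha}\sum_{j=1}^n\widehat{G^{j,a}}(t\xi)\,(1-e^{i\tau\xi_j})^\alpha
=-\sum_{j=1}^nt\xi_j(\partial_j\widehat\Phi)(t\xi)
=-t\frac{\partial}{\partial t}\widehat\Phi(t\xi).
\]
Thus both sides of \eqref{rep} are convolutions of $g$ with the same kernel from $L_1\cap L_\infty$.
\end{proof}

\subsection{The basic estimate}
The case to keep in mind in the next theorem is $T=\Delta_h^\kappa$ with $|h|\le\delta$.

\begin{theorem}\label{general}
Let $\kappa,\sigma,\varepsilon>0$ and $1\le s\le\infty$. Let $\varphi$, $\rho$, and $\psi=\rho\varphi$ be positive measurable functions such that
\begin{equation}\label{weights}
u^{-\varepsilon}\psi(u)\ \text{is almost increasing},\qquad
u^\sigma\rho(u)\ \text{is almost decreasing}.
\end{equation}
Put $X=\Gamma_{s,\varphi}$, $Y=\Gamma_{s,\psi}$, and $\D_tf=\sum_{j=1}^n|\Delta_{te_j}^{\kappa+\sigma}f|$. Let $0<\delta\le\infty$, and let $T$ be an operator of convolution with a finite measure which satisfies \eqref{T} uniformly on bounded subsets of $\Sch$. Then, for all $f\in X$,
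\begin{equation}\label{basic}
\|Tf\|_Y\lesssim R:=\big\|\rho(t)\,\|\D_tf\|_X\big\|_{L_s^*(0,\delta)} .
\end{equation}
The constant depends on $T$ and $\delta$ only through the constants in \eqref{T}.
\end{theorem}

\begin{proof}
Assume that $R<\infty$.\footnote{For a Borel representative of $f$, the function $\D_tf(x)$ is measurable in $(t,x)$. Hence $[\D_tf]_u$ is measurable in $(t,u)$, and all the integrals here make sense.} If $\delta<\infty$, choose $\eta\in(\delta/3,\delta)$ with
\begin{equation}\label{eta}
\rho(\eta)\|\D_\eta f\|_X\le R,
\end{equation}
which is possible because $\log3>1$. If $\delta=\infty$, put $\eta=\infty$. For $t,u>0$ we write
\[
\tau=\min(t,\eta),\qquad v=\max(u,t).
\]
Note that $\tau\le t\le v$ and $\min(1,\delta/t)\le3\tau/t$.

By \eqref{weights}, $\varphi=\psi/\rho$ is almost increasing and tends to infinity. Since $Tf\in X$, Lemma~\ref{conv} (with $u\to0$) and \eqref{weak} give $\|\Phi_t*Tf\|_\infty\lesssim[Tf]_t\to0$ as $t\to\infty$. As $t\to0$, we have $\Phi_t*Tf\to Tf$ at every Lebesgue point. Therefore
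\[
|Tf|\le\int_0^\infty\Big|t\frac{\partial}{\partial t}(\Phi_t*Tf)\Big|\frac{dt}t\qquad\text{a.e.}
\]
Insert \eqref{rep} with $\alpha=\kappa+\sigma$ and $g=Tf$, move $T$ in front of the convolutions, and apply \eqref{T}. This gives
\begin{equation}\label{pointwise}
[Tf]_u\lesssim\int_0^\infty\Big(\frac t\tau\Big)^\sigma[\D_\tau f]_v\,\frac{dt}t .
\end{equation}

By \eqref{weights} again,
\[
\psi(u)\lesssim\Big(\frac uv\Big)^\varepsilon\rho(v)\varphi(v)
\lesssim\Big(\frac uv\Big)^\varepsilon\Big(\frac\tau v\Big)^\sigma\rho(\tau)\varphi(v).
\]
Multiply \eqref{pointwise} by this bound and substitute $t=\lambda u$. Since $(u/v)^\varepsilon(t/v)^\sigma=\min(\lambda^\sigma,\lambda^{-\varepsilon})$, we obtain
\begin{equation}\label{mink}
\psi(u)[Tf]_u\lesssim\int_0^\infty\min(\lambda^\sigma,\lambda^{-\varepsilon})H_\lambda(u)\frac{d\lambda}\lambda,
\qquad H_\lambda(u):=\rho(\tau)\varphi(v)[\D_\tau f]_v .
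\end{equation}

Fix $\lambda$. Then $t$ and $v$ are constant multiples of $u$, so $du/u=dt/t=dv/v$. Where $t<\eta$, we have $H_\lambda(u)\lesssim\rho(t)\|\D_tf\|_X$ by \eqref{weak}, so this part of $H_\lambda$ has $L_s^*$-norm $\lesssim R$. Where $t\ge\eta$, we have $H_\lambda(u)=\rho(\eta)\varphi(v)[\D_\eta f]_v$, so this part has norm at most $\rho(\eta)\|\D_\eta f\|_X\le R$ by \eqref{eta}. Thus $\|H_\lambda\|_{L_s^*}\lesssim R$ uniformly in $\lambda$, and Minkowski's inequality in \eqref{mink} gives \eqref{basic}.
\end{proof}

\begin{remark}\label{member}
If $f\in X$ and $R<\infty$ for some $\delta$, then $f\in Y$. Indeed, $\|\D_tf\|_X\lesssim\|f\|_X$ and $\rho(t)\lesssim(\delta/t)^\sigma\rho(\delta)$ for $t\ge\delta$, so $R$ is finite for $\delta=\infty$ as well. For $\delta=\infty$ the identity operator satisfies \eqref{T} by Lemma~\ref{conv}, and \eqref{basic} applies to it.
\end{remark}

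\section{The sharp inequality for Lorentz--Karamata spaces}

\begin{proof}[Proof of Theorem~\ref{main}]
Take
\[
\varphi(u)=u^{n/p}(b_nB)(u^n),\qquad\rho(u)=u^{-\sigma}b(1/u),\qquad\psi(u)=u^{n/p^*}B(u^n).
\]
Then $\psi=\rho\varphi$, and \eqref{weights} holds with $\varepsilon=n/(2p^*)$, since $B\in SV$ and $b$ is non-decreasing. We claim that the spaces $X$, $Y$ of Theorem~\ref{general} satisfy
\begin{equation}\label{norms}
\|g\|_{p^*,s;B}\lesssim\|g\|_Y,\qquad\|g\|_X\lesssim\|g\|_{p,r;b_nB}.
\end{equation}
The first inequality follows from $g^*\le g^{**}$. The second is Hardy's inequality, and we recall the usual proof. Fix $\gamma\in(n/p,n)$. As $b,B\in SV$, the function $u^{-\gamma}\varphi(u)$ is almost decreasing, whence
\[
\varphi(u)[g]_u=n\int_0^1\lambda^n\varphi(u)\,g^*(\lambda^nu^n)\frac{d\lambda}\lambda
\lesssim\int_0^1\lambda^{n-\gamma}\varphi(\lambda u)\,g^*(\lambda^nu^n)\frac{d\lambda}\lambda .
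\]
By Minkowski's inequality, the $L_r^*$-norm of $\varphi(u)[g]_u$ is $\lesssim\|g\|_{p,r;b_nB}$. By \eqref{weak} with $r$ in place of $s$, so is its supremum. Since $r\le s\le\infty$, so is its $L_s^*$-norm. This proves \eqref{norms}.

For $|h|\le\delta$, Lemma~\ref{diff}, Theorem~\ref{general}, and \eqref{norms} now give
\[
\|\Delta_h^\kappa f\|_{p^*,s;B}\lesssim
\Big\|t^{-\sigma}b(1/t)\sum_{j=1}^n\|\Delta_{te_j}^{\kappa+\sigma}f\|_{p,r;b_nB}\Big\|_{L_s^*(0,\delta)},
\]
which implies \eqref{ulyanov}. The last assertion follows from Remark~\ref{member}.
\end{proof}

\section{The inequality for weighted Lorentz spaces}

\subsection{Definitions and statement}
Let $w\ge0$ be measurable on $(0,\infty)$, and put $V(a)=\int_0^aw$. The classes $\Lambda_r(w)$ and $S_r(w)$ are defined by the finiteness of
\[
\|f\|_{\Lambda_r(w)}=\Big(\int_0^\infty(f^*)^rw\Big)^{1/r},\qquad
\|f\|_{S_r(w)}=\Big(\int_0^\infty(f^{**}-f^*)^rw\Big)^{1/r},
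\]
where in the second case one also requires $f^*(\infty)=0$. The conditions $w\in B_r$ and $w\in B_q^*$ mean, respectively, that for all $a>0$
\[
a^r\int_a^\infty y^{-r}w(y)\,dy\lesssim V(a),\qquad
a^q\int_0^ay^{-q}w(y)\,dy\lesssim V(a).
\]
We assume that $0<V<\infty$. For $w\in B_r$ this excludes only the degenerate cases $w=0$ a.e.\ and $\Lambda_r(w)=\{0\}$. We shall use the Hardy inequality of Ari\~no and Muckenhoupt \cite[Theorem~1.7]{am}: if $1<r<\infty$ and $w\in B_r$, then
\begin{equation}\label{AM}
\int_0^\infty(g^{**})^rw\lesssim\int_0^\infty(g^*)^rw\qquad\text{for all measurable }g.
\end{equation}

For a class $Z$, let $W^kZ$ consist of the functions whose derivatives of order at most $k$ lie in $Z$, with $\|g\|_{W^kZ}=\|g\|_Z+\sum_{|\beta|=k}\|D^\beta g\|_Z$. As usual,
\[
K(f,t;Z_0,Z_1)=\inf\{\|f_0\|_{Z_0}+t\|f_1\|_{Z_1}:f=f_0+f_1,\ f_i\in Z_i\}.
\]

\begin{theorem}[{\cite[Theorem~5.8]{gott}}]\label{weighted}
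Let $k,m\in\N$, $1<r<\infty$, $q=r(k+m-1)/n$, and $w\in B_r\cap B_q^*$. Put $\Lambda=\Lambda_r(w)$ and $S=S_r(y^{-mr/n}w(y))$. Then, for all $\delta>0$ and $f\in\Lambda$,
\[
K(f,\delta^k;S,W^kS)\lesssim
\Big(\int_0^\delta\big[t^{-m}K(f,t^{k+m};\Lambda,W^{k+m}\Lambda)\big]^r\frac{dt}t\Big)^{1/r}.
\]
\end{theorem}

The additional hypothesis $k+m<n$ of \cite{gott} will not be used.

\subsection{Proof of Theorem~\ref{weighted}}
\emph{Step 1: the weights.} The condition $B_r$ gives $V(2a)\lesssim V(a)$. Put $U(a)=\int_0^ay^{-q-1}V(y)\,dy$. By this doubling property, Fubini's theorem, and $B_q^*$,
\[
a^{-q}V(a)\lesssim U(a)\le\frac1q\int_0^ay^{-q}w(y)\,dy\le Ca^{-q}V(a)=CaU'(a).
\]
Hence $a^{-1/C}U(a)$ is non-decreasing, and $a^{-q-1/C}V(a)$ is almost increasing. So \eqref{weights} holds for
\[
\varphi(u)=V(u^n)^{1/r},\qquad\rho(u)=u^{-m},\qquad\sigma=m,\qquad\varepsilon=k-1+\frac n{Cr}.
\]
We use Theorem~\ref{general} with these data, $s=r$, and $\kappa=k$.

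The same two properties of $V$ give $\int_0^aV(y)\,dy/y\approx\int_0^aw$. Integrating over level sets, we get $\int_0^\infty H(y)V(y)\,dy/y\approx\int_0^\infty Hw$ for every non-increasing $H\ge0$. Together with \eqref{AM}, this yields
\[
\|g\|_X^r\approx\int_0^\infty(g^{**})^rw\lesssim\|g\|_\Lambda^r,\qquad
\|g\|_Y^r\approx\int_0^\infty g^{**}(y)^ry^{-mr/n}w(y)\,dy\ge\|g\|_S^r .
\]
Also $g^*(\infty)=0$ for $g\in Y$, by \eqref{weak}. Thus $\Lambda\hookrightarrow X$ and $Y\hookrightarrow S$. Writing $l=k+m$ and $N(t)=K(f,t^l;X,W^lX)$, it suffices to prove that
\begin{equation}\label{goal}
K(f,\delta^k;Y,W^kY)\lesssim J(\delta):=\|t^{-m}N(t)\|_{L_r^*(0,\delta)}.
\end{equation}

\emph{Step 2: the norm of $f$.} We have $\|\Delta_{te_j}^lg\|_X\le2^l\|g\|_X$. For $g\in W^lX$ we also have $\|\Delta_{te_j}^lg\|_X\le t^l\|\partial_j^lg\|_X$, since this difference is, up to sign, an integral over $[0,t]^l$ of translates of $\partial_j^lg$. Hence $\|\D_tf\|_X\lesssim N(t)$, and $R\lesssim J(\delta)$ in \eqref{basic}.

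Since $\min(1,t^l)\|f\|_X\le N(t)\le\|f\|_X$, we have $J(\infty)\lesssim J(1)$. Since $t^{-l}N(t)$ is non-increasing, $J(1)\le\delta^{-k}J(\delta)$ for $\delta\le1$. Now \eqref{basic} for the identity operator (see Remark~\ref{member}) gives $\|f\|_Y\lesssim J(\infty)$, so
\begin{equation}\label{normf}
\min(1,\delta^k)\|f\|_Y\lesssim J(\delta).
\end{equation}
For $\delta\ge1$ this proves \eqref{goal}, by the decomposition $f=f+0$.

\emph{Step 3: the case $\delta<1$.} For $|\beta|=k$ and $a>0$, uniformly for $G$ in a bounded subset of $\Sch$,
\[
\|G-\Phi_a*G\|_\cap+\|a^kD^\beta(\Phi_a*G)\|_\cap\lesssim\min(1,a)^k .
\]
For the first term with $a\le1$ this is Taylor's formula, because $\int\Phi=1$ and all other moments of $\Phi$ vanish; for $a>1$ it is trivial. For the second term, put the derivative on $G$ if $a\le1$ and on $\Phi_a$ otherwise. Taking $a=\delta/t$ and using Lemma~\ref{conv}, we see that the operators $f\mapsto f-\Phi_\delta*f$ and $f\mapsto\delta^kD^\beta(\Phi_\delta*f)$ satisfy \eqref{T}.

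Suppose that $J(\delta)<\infty$. Then $f\in Y$ by \eqref{normf}, so $g=\Phi_\delta*f$ lies in $W^kY$ and $\|g\|_Y\lesssim\|f\|_Y$. By \eqref{basic} and \eqref{normf},
\[
\|f-g\|_Y+\delta^k\sum_{|\beta|=k}\|D^\beta g\|_Y+\delta^k\|g\|_Y\lesssim J(\delta),
\]
which gives \eqref{goal}. \qed

\section{Remarks on the Holmstedt-type formulas}

The abstract results of \cite[Section~4]{gott} rest on two Holmstedt-type formulas, which were not needed above. For completeness we give a short proof. Its idea, an almost optimal decomposition, is the classical one of Holmstedt \cite{ho} and is also used in \cite{gott}. The only saving comes from making all estimates pointwise before the lattice norm is taken.

Let $(X_0,X_1)$ be a compatible couple of Banach spaces. Let $F$ be a Banach function lattice over $((0,\infty),ds/s)$ with $\Xi(\tau):=\|\min(\cdot,\tau)\|_F<\infty$, and put $\Theta(\tau)=\tau/\Xi(\tau)$. Write $K_f(s)=K(f,s;X_0,X_1)$, and let $X_F=(X_0,X_1)_F$ be the space with the norm $\|K_f\|_F$.

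\begin{theorem}[{\cite[Theorem~4.1]{gott}}]
For all $\tau>0$ and $f\in X_0+X_1$, with the norms taken in the variable $s$,
\begin{align}
K(f,\Xi(\tau);X_F,X_1)&\approx\|K_f(\min(s,\tau))\|_F,\label{HA}\\
K(f,\Theta(\tau);X_0,X_F)&\approx\Theta(\tau)\,\|\min(1,s/\tau)K_f(\max(s,\tau))\|_F.\label{HB}
\end{align}
\end{theorem}

\begin{proof}
Put $\mu=\min(s,\tau)$. Every decomposition $f=f_0+f_1$ with $f_1\in X_1$ satisfies $K_f(\mu)\le K_{f_0}(s)+\mu\|f_1\|_{X_1}$. Taking $F$-norms gives $\gtrsim$ in \eqref{HA}.

Conversely, choose a decomposition with $\|f_0\|_{X_0}+\tau\|f_1\|_{X_1}\le2K_f(\tau)$. Then
\[
\mu\|f_1\|_{X_1}\le2K_f(\mu),\qquad K_{f_0}(s)\le3K_f(\mu).
\]
The first bound holds since $K_f(s)/s$ is non-increasing. For the second, use $K_{f_0}(s)\le K_f(s)+s\|f_1\|_{X_1}$ if $s\le\tau$ and $K_{f_0}(s)\le\|f_0\|_{X_0}$ if $s>\tau$. Taking $F$-norms and adding gives $\lesssim$ in \eqref{HA}.

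Finally, in view of $K(f,t;Z_0,Z_1)=tK(f,1/t;Z_1,Z_0)$, formula \eqref{HB} is \eqref{HA} for the couple $(X_1,X_0)$, the lattice norm $g\mapsto\|s\,g(1/s)\|_F$, and the point $1/\tau$.
\end{proof}

\begin{remark}
To obtain the formulation in \cite{gott}, split the norms at $s=\tau$ and let $\tau$ be the value at $t$ of the generalized inverse of $\Xi$ or $\Theta$. These functions are quasiconcave, hence continuous, so $\Xi(\tau)=t$ or $\Theta(\tau)=t$, respectively. The abstract Ul'yanov, Marchaud, and Kolyada inequalities \cite[Theorems~4.3, 4.5, 4.6]{gott} then follow, as in that paper, from the monotonicity of $K$-functionals under embeddings. For instance, if $X_F\hookrightarrow Z_0$ and $X_1\hookrightarrow Z_1$, then \eqref{HA} gives the Ul'yanov-type bound $K(f,\Xi(\tau);Z_0,Z_1)\lesssim\|K_f(\min(s,\tau))\|_F$.
\end{remark}

\end{document}
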